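\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\bH{\mathbb H}
\newcommand\cG{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of instantaneous smoothing and exponential decay for a degenerate evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Nazarov and Zumbrun: for a class of degenerate Hilbert space-valued evolution equations from kinetic theory, bounded weak solutions on $(0,+\infty)$ are $C^\infty$ and decay exponentially together with all their derivatives. The full quantitative statement is recovered. A single difference estimate, the same at every order and uniform in the degenerate coefficient, raises regularity from $H^k$ to $H^{k+1}$. The rates as $t\to0^+$ then follow by scaling.
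\end{abstract}

\maketitle

\section{Introduction}

Our purpose in this note is to give a short proof of the smoothing and decay theorem of Nazarov and Zumbrun \cite{NZ} for the equation
\begin{equation}\label{maineq}
(Ax)'=-x+\cG(x),\qquad {}'=d/dt.
\end{equation}
Here $x$ takes values in a real separable Hilbert space $\bH$, the constant operator $A$ on $\bH$ is bounded and self-adjoint, and $\cG\in C^\infty(\bH,\bH)$ satisfies
\begin{equation}\label{gprop}
\cG(0)=0,\qquad \sup_{x\in\bH}\|D_x\cG\|\le \tfrac14,\qquad
M_k:=\max_{1\le j\le k}\,\sup_{x\in\bH}\|D_x^j\cG\|<+\infty\quad(k\ge1).
\end{equation}
A \emph{weak $L^2_{loc}$ solution} on an open interval $I$ is a function $x\in L^2_{loc}(I)$ such that $Ax\in H^1_{loc}(I)$ and \eqref{maineq} holds almost everywhere. Since $A$ need not be invertible, the equation gives no direct control of $x'$.

Equations of this type, with $\cG$ quadratic, arise in the work of Pogan and Zumbrun \cite{PZ} on stable manifolds for the steady Boltzmann equation. They asked whether solutions that are merely small in $L^\infty$ must decay pointwise, and whether further regularity is forced. These questions were answered by the following result \cite[Theorem 1.3]{NZ}, which we reprove.

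\begin{theorem}[Nazarov--Zumbrun]\label{mainthm}
Assume \eqref{gprop}, and let $x\in L^\infty(0,+\infty)$ be a weak $L^2_{loc}$ solution of \eqref{maineq}. Then $x\in C^\infty(0,+\infty)$ and, for every $k\ge0$,
\begin{equation}\label{est}
|x^{(k)}(t)|\le
\begin{cases}
Ct^{-k}, & 0<t<1,\\
Ce^{-ct}, & t\ge1.
\end{cases}
\end{equation}
The rate $c>0$ depends only on $\|A\|$, and $C$ depends only on $\|x\|_{L^\infty(0,+\infty)}$, $\|A\|$, $k$, and $M_{k+1}$.
\end{theorem}

\begin{remark}
The variants noted in \cite{NZ} for other $\cG$ are also covered. If $1/4$ in \eqref{gprop} is replaced by $\gamma<1$, replace $1/2$ in Lemma \ref{nonlin} by $(1+\gamma)/2$ and take any $c>0$ with $c\|A\|<1-\gamma$. If $\cG$ is only $C^m$, with $M_m<+\infty$, the proof gives $x\in H^m_{loc}$ and \eqref{est} for $k<m$.
\end{remark}

The proof in \cite{NZ}, the only earlier one known to us, passes through five stages: $L^2$, $H^1$, $W^{1,4}$, $H^2$, and $H^J$ for $J\geq3$. It rests on a Riccati inequality for the indefinite form $\langle Ay,y\rangle$, an embedding of a Besov space into $L^4$ proved by Haar decomposition, and an induction that carries differentiated equations and their time-dependent bounds. None of these is needed here. We use two observations instead. First, $\cG$ is a contraction in every $H^k$ up to lower-order terms, so that one computation, \eqref{key} below, gains a derivative at every order $k\ge0$. Second, this computation is uniform in $A$, so it can be done on a fixed interval and then rescaled.

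The tools themselves are classical. Lemma \ref{lin} is the energy inequality for symmetric positive systems of Friedrichs \cite{F}; in Fourier form it is the resolvent bound of \cite{PZ}, recalled in \cite[Lemma 3.4]{NZ}. Lemma \ref{nonlin} is an elementary composition estimate of Moser type \cite{M}. Localized difference quotients go back to Nirenberg \cite{N}, and exponential weights are used as in Agmon \cite{A}. From \cite{NZ} we keep the use of differences in this problem, and the idea of bounding differences of $Ax$ by means of the equation.

Section \ref{s:smooth} contains the proof. Section \ref{s:applications} explains how it covers the quadratic nonlinearity of Boltzmann's equation, and Section \ref{s:discussion} locates the source of the simplification. Two textbook facts on Sobolev spaces are proved in Appendix \ref{s:sob}.

\section{Proof of the main theorem}\label{s:smooth}

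For an open interval $I$ and an $\bH$-valued function $f$, write
$$
\|f\|_{k,I}^2:=\sum_{j=0}^k\int_I|f^{(j)}|^2,\qquad \|f\|_{-1,I}:=0,\qquad
\Delta_\tau f:=f(\cdot+\tau)-f.
$$
We omit $I$ when $I=\R$. Two lemmas are needed, one for each side of the equation.

\begin{lemma}\label{lin}
If $k\ge0$ and $u,(Au)'\in H^k(\R)$, then $\|u\|_k\le\|(Au)'+u\|_k$.
\end{lemma}

\begin{proof}
Suppose first that $u\in H^{k+1}(\R)$. For $j\le k$, symmetry of $A$ gives $2\langle Au^{(j+1)},u^{(j)}\rangle=\langle Au^{(j)},u^{(j)}\rangle'$, which has integral zero. Hence $\|Au'+u\|_k^2=\|Au'\|_k^2+\|u\|_k^2$. In general, apply this to mollifications of $u$ and pass to the limit, noting that mollification commutes with $A$ and with $d/dt$.
\end{proof}

\begin{lemma}\label{nonlin}
Let $k\ge0$, let $I$ be a bounded open interval, and let $\chi\in C^\infty(\bar I,\R)$. Suppose that $\|v\|_{k,I},\|w\|_{k,I}\le R$, and set $u:=\chi(v-w)$. Then $\chi(\cG(v)-\cG(w))\in H^k(I)$, and
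\begin{equation}\label{contr}
\|\chi(\cG(v)-\cG(w))\|_{k,I}\le\tfrac12\|u\|_{k,I}+C\|u\|_{k-1,I},
\end{equation}
where $C$ depends only on $k$, $|I|$, $R$, and $M_{k+1}$.
\end{lemma}

\begin{proof}
For $k=0$ this is the Lipschitz bound on $\cG$. Let $k\ge1$, and assume for the moment that $v,w$ are smooth on $\bar I$. We have
\begin{equation}\label{mean}
\chi(\cG(v)-\cG(w))=\int_0^1 D_p\cG(u)\,d\theta,\qquad p:=\theta v+(1-\theta)w,\qquad \|p\|_{k,I}\le R.
\end{equation}
For $j\le k$, the chain rule shows that the $j$th derivative of $D_p\cG(u)$ is $D_p\cG(u^{(j)})$ plus a sum, of length depending only on $j$, of terms
$$
D_p^{l+1}\cG\big(p^{(j_1)},\dots,p^{(j_l)},u^{(i)}\big),\qquad
l\geq1,\quad j_1,\dots,j_l\ge1,\quad j_1+\dots+j_l+i=j.
$$
In such a term, $p^{(j_1)}$ has $L^2$ norm at most $R$. Since $j_1\ge1$, the other orders $j_2,\dots,j_l,i$ are at most $k-1$, so we may estimate the other factors in $L^\infty$ by Lemma \ref{lsob}(i). This gives $|p^{(j_2)}|,\dots,|p^{(j_l)}|\le C$ and, for any $0<\delta\le|I|$,
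$$
|u^{(i)}|\le\delta^{1/2}\|u\|_{k,I}+\delta^{-1/2}\|u\|_{k-1,I}.
$$
As $|D_p\cG(u^{(j)})|\le\frac14|u^{(j)}|$, it follows that
$$
\|D_p\cG(u)\|_{k,I}\le\big(\tfrac14+C\delta^{1/2}\big)\|u\|_{k,I}+C\delta^{-1/2}\|u\|_{k-1,I}.
$$
Choosing $\delta$ with $C\delta^{1/2}\le\frac14$ and integrating in $\theta$, we get \eqref{contr}.

For general $v,w$, approximate in $H^k(I)$ by smooth functions of norm at most $R+1$. The right side of \eqref{contr} converges. The functions on the left converge in $L^2(I)$, because $\cG$ is Lipschitz, and they are bounded in $H^k(I)$. They therefore converge weakly in $H^k(I)$, and \eqref{contr} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $A=0$, then $x=\cG(x)$, so $x=0$. Assume therefore that $A\ne0$, and set $c:=1/(2\|A\|)$ and $K:=\|x\|_{L^\infty(0,+\infty)}$. Products with cutoff functions are extended by zero to $\R$.

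\medskip

1. ({\it Proof of exponential decay in $L^2$}).
Fix a smooth $\phi:\R\to[0,1]$ with $\phi=0$ on $(-\infty,\frac14]$ and $\phi=1$ on $[\frac12,+\infty)$. For $T\ge1$, let $\chi(t):=\phi(t)e^{-c|t-T|}$, so that $|\chi'|\le c\chi+e^{c-cT}|\phi'|$. The function $u:=\chi x$ satisfies
$$
(Au)'+u=\chi\cG(x)+\chi'Ax,
$$
and $u,(Au)'\in L^2(\R)$ because $x$ is bounded. By Lemma \ref{lin} and $|\cG(x)|\le\frac14|x|$,
$$
\|u\|_0\le\tfrac14\|u\|_0+\|A\|\big(c\|u\|_0+Ke^{c-cT}\|\phi'\|_{L^2}\big)
=\tfrac34\|u\|_0+Ce^{-cT}.
$$
Since $\chi\ge e^{-c/2}$ on $(T-\frac12,T+\frac12)$, we conclude that
\begin{equation}\label{decay}
\|x\|_{L^2(T-1/2,\,T+1/2)}\le Ce^{-cT}\qquad(T\ge1),
\end{equation}
with $C$ depending only on $K$ and $\|A\|$.

\medskip

2. ({\it Proof that $H^k$ solutions are locally $H^{k+1}$, uniformly in $A$}).
Let $k\ge0$ and $I_k:=(-2^{-k},2^{-k})$. Let $z$ be any weak solution of \eqref{maineq} on $I_k$ with $N:=\|z\|_{k,I_k}\le R$. We claim that $z\in H^{k+1}(I_{k+1})$ and
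\begin{equation}\label{gain}
\|z\|_{k+1,I_{k+1}}\le C\|z\|_{k,I_k}.
\end{equation}
Throughout this step, $C$ depends only on $k$, $R$, and $M_{k+1}$, and \emph{not on $A$}.

Lemma \ref{nonlin} with $v=z$, $w=0$, $\chi=1$ gives $\|\cG(z)\|_{k,I_k}\le CN$. Hence, by the equation, $Az\in H^{k+1}(I_k)$ and $\|(Az)'\|_{k,I_k}\le CN$.

Let $J:=\frac34I_k$, fix $\chi\in C_0^\infty(J)$ equal to $1$ on $I_{k+1}$, and put $u:=\chi\Delta_\tau z$ for $0<\tau<2^{-k-2}$. Then $u,(Au)'\in H^k(\R)$, and
$$
(Au)'+u=\chi\Delta_\tau\cG(z)+\chi'\Delta_\tau(Az).
$$
Apply Lemma \ref{lin}, and then Lemma \ref{nonlin} on $J$ with $v=z(\cdot+\tau)$ and $w=z$:
\begin{equation}\label{key}
\|u\|_k\le\tfrac12\|u\|_k+C\|\Delta_\tau z\|_{k-1,J}+C\|\Delta_\tau(Az)\|_{k,J}
\le\tfrac12\|u\|_k+C\tau N.
\end{equation}
The last inequality is Lemma \ref{lsob}(ii), applied to $Az$ and, if $k\ge1$, to $z$. Since $\|u\|_k$ is finite, we obtain $\|\Delta_\tau z\|_{k,I_{k+1}}\le\|u\|_k\le C\tau N$. The converse part of Lemma \ref{lsob}(ii) now gives \eqref{gain}.

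\medskip

3. ({\it Proof of \eqref{est}}).
Given $t>0$, set $r:=\frac12\min\{t,1\}$ and $z(s):=x(t+rs)$ for $s\in I_0$. Then $z$ is a weak solution of \eqref{maineq} with $A/r$ in place of $A$, and $\|z\|_{0,I_0}\le\sqrt2K$. Apply \eqref{gain} successively at orders $0,1,\dots,k$, each application supplying the bound $R$ for the next. We find that $z\in H^{k+1}(I_{k+1})$ and, by Lemma \ref{lsob}(i),
$$
r^k|x^{(k)}(t)|=|z^{(k)}(0)|\le C\|z\|_{k+1,I_{k+1}}\le C\|z\|_{0,I_0},
$$
with $C$ depending only on $k$, $K$, and $M_{k+1}$. As $t$ and $k$ are arbitrary, $x$ is $C^\infty$ after modification on a null set. For $t<1$ we have $r=t/2$, and the right side is at most $CK$. For $t\ge1$ we have $r=1/2$, and the right side is at most $Ce^{-ct}$ by \eqref{decay}. These are the two cases of \eqref{est}.
\end{proof}

\section{Applications to Boltzmann's equation}\label{s:applications}

Under the hypotheses of \cite{PZ}, the steady hard-sphere Boltzmann equation near an equilibrium reduces to \eqref{maineq} with $\cG(x)=B(x,x)$, where $B$ is a bounded bilinear map; see \cite[Section 4]{NZ}. Such a $\cG$ obeys the bounds \eqref{gprop} on the ball $U=\{h:8\|B\|\,|h|<1\}$.

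This suffices when $8\|B\|\,\|x\|_{L^\infty}<1$. Indeed, the proof evaluates $\cG$ and its derivatives only on segments joining $0$, values of $x$, and values of the smooth approximations in Lemma \ref{nonlin}. Those approximations are used only for $k\ge1$, when they converge uniformly and so eventually take values in $U$. Thus such solutions satisfy \eqref{est}. In particular $\|x\|_{H^1(t,+\infty)}\to0$ as $t\to+\infty$, which is the property used in \cite{NZ} to place their tails on the stable manifold of \cite{PZ}.

\section{Discussion and open problems}\label{s:discussion}

The delicate passage in \cite{NZ} is from $H^1$ to $H^2$. There one must show that a term of size $|x'|\,|\Delta_\tau x|$ is $O(\tau)$ in $L^2$, knowing only that $x'\in L^2$. This is done by first proving that $x'\in L^4$. The same product occurs above, as $D_p^2\cG(p',u)$. But in \eqref{mean} the cutoff is attached to the difference, so the second factor is exactly the function $u$ being estimated. For fixed $\tau$, this function already lies in $H^1$. Its sup norm therefore costs only a small multiple of the left side of \eqref{key}, plus a lower-order term, and the case $k=1$ needs no separate treatment.

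The argument concerns interior regularity and decay only. It does not address the questions raised in \cite[Section 5]{NZ} on backward uniqueness and on the existence of decaying solutions that are not small in $H^1$.

\appendix

\section{Sobolev estimates for difference operators}\label{s:sob}

The following facts are standard; for the scalar case of (ii), see \cite[Section 5.8.2]{E}.

\begin{lemma}\label{lsob}
Let $I$ be a bounded open interval and $J$ an open interval with $\bar J\subset I$.

{\rm(i)} If $f\in H^1(I)$ and $0<\delta\le|I|$, then $\sup_I|f|\le\delta^{1/2}\|f'\|_{0,I}+\delta^{-1/2}\|f\|_{0,I}$.

{\rm(ii)} If $f\in H^{k+1}(I)$ and $0<\tau<\operatorname{dist}(J,\partial I)$, then $\|\Delta_\tau f\|_{k,J}\le\tau\|f'\|_{k,I}$. Conversely, if $f\in H^k(I)$ and $\|\Delta_\tau f\|_{k,J}\le L\tau$ for all small $\tau>0$, then $f\in H^{k+1}(J)$ and $\|f'\|_{k,J}\le L$.
\end{lemma}

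\begin{proof}
(i) Each point of $I$ lies in a subinterval of length $\delta$. On that subinterval, $|f|\le\delta^{-1/2}\|f\|_{0,I}$ at some point, and $f$ oscillates by at most $\delta^{1/2}\|f'\|_{0,I}$, by Cauchy--Schwarz.

(ii) The first claim follows from $\Delta_\tau f=\int_0^\tau f'(\cdot+s)\,ds$ and Minkowski's inequality. For the converse, $\tau^{-1}\Delta_\tau f$ converges weakly in $H^k(J)$, along some sequence $\tau\to0^+$, to a limit of norm at most $L$. It also converges to $f'$ in the sense of distributions, so this limit is $f'$.
\end{proof}

\end{document}
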